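\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\zet}{\mathbb{Z}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sol}{\mathrm{Sol}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Width and splittings of independence complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the independence complex of every graph of treewidth $t$ is stably a wedge of spheres and Moore spaces once the primes below $t/2+3$ are inverted. A splitting at large primes holds for every complex defined on graphs of bounded treewidth by a monadic second-order formula. Conversely, every finite $d$-dimensional complex is, up to suspension, a retract of the independence complex of a king graph of width $O(d)$. Hence the linear bound has the right order, and a question of A.~Carnero Bravo has a negative answer.
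\end{abstract}
\maketitle

\section{Introduction}

The independent sets of a finite simple graph $G$ form a simplicial complex $\ind(G)$. Every finite complex is homeomorphic to one of these, and yet explicit calculations keep producing wedges of spheres. This happens for paths and cycles \cite{Koz}, forests \cite{EH}, powers of paths \cite{Eng}, narrow grids and cylinders \cite{MW,Th} and narrow king graphs \cite{CB}. The usual method, developed systematically by Adamaszek \cite{Ad}, is to find a vertex or an edge at which a cofibre sequence such as
\begin{equation}\label{cofib}
\ind(G\setminus N[v])\to\ind(G\setminus v)\to\ind(G)
\end{equation}
splits for a combinatorial reason. In \cite{Ad} it gives a recursive splitting for the powers of cycles. Each family needs its own argument, and for rectangular grids the calculations have reached width six \cite{MW}.

Once the width or the power is fixed, all these families have bounded treewidth. We show that this alone forces a complete splitting away from small primes.

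For a prime $p$ let $\Lambda_p=\zet[1/(p-1)!]$. A simply connected complex \emph{splits over $\Lambda_p$} if its $\Lambda_p$-localization is a wedge of localized spheres and Moore spaces. A complex \emph{splits stably over $\Lambda_p$} if some iterated suspension of it splits. The summands are determined by homology, and they are all spheres if there is no $q$-torsion for primes $q\geq p$. Our main result is the following.

\begin{theorem}\label{thm:main}
The complex $\ind(G)$ splits stably over $\Lambda_p$ in each of these cases:
\begin{itemize}
\item[a)] $G$ has treewidth at most $t$ and $2p\geq t+6$,
\item[b)] $G$ has clique-width at most $w$ and $2p\geq 3w+5$.
\end{itemize}
\end{theorem}

It is classical that a finite complex splits stably at primes which are large compared with its dimension. Here the dimension and the size of the graph play no role. The proof applies to arbitrary simplicial complexes, and it gives an analogue of Courcelle's theorem for homotopy types (Theorem \ref{thm:mso}). It also shows that a minor-closed class of graphs realizes all finite complexes up to suspension if and only if its treewidth is unbounded (Corollary \ref{cor:minor}).

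For long, narrow graphs of bounded degree no suspension is needed.

\begin{theorem}\label{thm:unstable}
Let $w,\Delta\geq 1$. Suppose $G$ has pathwidth at most $w$, maximum degree at most $\Delta$ and at least $40w\Delta^3$ vertices. Then $\ind(G)$ is simply connected and splits over $\Lambda_p$ for every prime $p\geq 10w\Delta$.
\end{theorem}

At the small primes, including $2$, the pathwidth still bounds the chromatic complexity.

\begin{theorem}\label{thm:morava}
Suppose $G$ has pathwidth at most $w$. Let $p$ be any prime and let $n\geq 1$ satisfy $2p^n\geq w+4$. Then the Atiyah--Hirzebruch spectral sequence for the Morava $K$-theory $K(n)_*(\ind(G))$ at $p$ collapses.
\end{theorem}

In the other direction, Skwarski showed that every finite complex has an iterated suspension which is homotopy equivalent to the independence complex of a planar graph (see \cite[Thm.~7.3]{Bar}). We prove a realization theorem in which the width depends only on the dimension, and the graphs come from a standard family. The \emph{king graph} $P_m\boxtimes P_n$ is the $m\times n$ grid with both diagonals of every square added.

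\begin{theorem}\label{thm:king}
There is a constant $C$ with the following property. Let $X$ be a finite complex of dimension $d\geq 1$ and let $m\geq Cd$. For all sufficiently large $n$, an iterated suspension of $X$ is a homotopy retract of $\ind(P_m\boxtimes P_n)$. The same holds for the circulant graph on $\zet/mn$ with steps $1,m-1,m,m+1$.
\end{theorem}

Carnero Bravo proved that $\ind(P_m\boxtimes P_n)$ is a wedge of spheres for $m\leq 4$ and asked whether this is always so \cite[Question 33]{CB}. By Theorem \ref{thm:king} torsion of every order occurs at one fixed width, so the Moore spaces in our splittings are necessary. It also follows that the dependence on the width in the first three theorems is optimal up to a constant factor.

The idea behind the splittings is to build the graph piece by piece, recording all the complexes which the unfinished part can cut out of the finished part. They form a diagram indexed by a small lattice (Section \ref{sect:gluing}). This diagram need not split, but we can maintain a filtration of it whose layers each have homology in a single degree. Adding a piece disturbs the filtration over a bounded range of degrees. It can be repaired because the $p$-local stable stems vanish in degrees $0<i<2p-3$ (Section \ref{sect:splitting}). That gap is a familiar source of algebraic models at large primes, as in \cite{An,Fr}. Section \ref{sect:applications} contains the applications, including Theorems \ref{thm:unstable} and \ref{thm:morava}. Theorem \ref{thm:king} is proved in Section \ref{sect:king}.

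\section{Notation}\label{sect:notation}

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex. A graph of pathwidth at most $w$ has a vertex ordering in which
\begin{equation}\label{sep}
\text{every initial segment contains at most $w$ vertices with a neighbour outside it.}
\end{equation}
It is obtained by listing the vertices in order of first appearance in a path decomposition.

Simplicial complexes are finite and contain the empty face. The deletion and the link of $v$ in $U$ are $U\setminus v$ and $\lk_U v$. If $U$ has ground set $A$, our model for the suspension $\Sigma U$ is the one-point compactification of
$$\{t\in[0,\infty)^A:\ \mathrm{supp}(t)\in U\}.$$
Besides the base point it has one cell for each face. We have $\Sigma\{\emptyset\}=S^0$ and $\Sigma(U_1\ast U_2)=\Sigma U_1\wedge\Sigma U_2$.

The main argument runs in two settings. Each has a coefficient ring $\Lambda$ and an integer $N\geq 1$.
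\begin{itemize}
\item[(S)] $R$ is a connective $A_\infty$ ring spectrum with $\pi_0R=\Lambda$ equal to $\Lambda_p$ or $\mathbb{F}_p$, and with $\pi_iR=0$ for $0<i<N$. The \emph{objects} are the finite cell $R$-modules, and $H_*(X)=\pi_*(H\Lambda\wedge_RX)$. A finite pointed complex $Y$ is regarded as the object $R\wedge Y$. The main example is the $\Lambda_p$-local sphere, with $N=2p-3$.
\item[(U)] $\Lambda=\Lambda_p$ and $2\leq N\leq 2p-3$. The \emph{objects} are the $N$-connected $\Lambda$-local pointed spaces whose total reduced homology $H_*$ is finitely generated over $\Lambda$. Cells are $\Lambda$-local.
\end{itemize}
An object is \emph{$m$-connective} if its homotopy groups, or equivalently its homology groups, vanish below degree $m$. Homology isomorphisms are equivalences. We write $X/Y$ for the homotopy cofibre of a map $Y\to X$.

\begin{lemma}\label{hurewicz}
If $Y\to X$ is a map of $m$-connective objects then $\pi_i(X,Y)\to H_i(X,Y)$ is onto for $i\leq m+N$.
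\end{lemma}
\begin{proof}
In (S) the fibre of $X/Y\to H\Lambda\wedge_R(X/Y)$ is $(m+N)$-connective. In (U) we may assume $m\geq N+1$. By the Freudenthal theorem and the stable case, the absolute Hurewicz maps of $X$ and $Y$ are bijective below degree $m+N$ and onto in that degree. Now apply the four lemma.
\end{proof}

Let $P$ be a finite poset. A \emph{diagram} on $P$ is a functor from $P$ to objects. Diagrams are considered up to objectwise equivalence, and all constructions are derived. A \emph{$P$-module} is a functor from $P$ to finitely generated $\Lambda$-modules, so each $H_i(X)$ is a $P$-module. The \emph{free} $P$-module with one generator at $x$ equals $\Lambda$ at all $y\geq x$ and zero elsewhere.

Given a map of diagrams $Y\to X$ and a class in $\pi_i(X(x),Y(x))$, we can attach the corresponding $i$-cell to $Y(y)$ for all $y\geq x$ simultaneously. This gives a factorization $Y\to Y'\to X$ in which $H_*(Y',Y)$ is free with one generator at $x$, in degree $i$.

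\section{Two gluing formulas}\label{sect:gluing}

Fix a simplicial complex $K$ with ground set $V$. For $A\subset V$ let $L_A$ be the set of all complexes of the form
$$\{\sigma\subset A:\ \sigma\cup\tau\in K\text{ for every }\tau\in\mathcal{T}\},$$
where $\mathcal{T}$ is a nonempty family of faces of $K$ disjoint from $A$. This set is closed under intersections and has a greatest element, so it is a lattice under inclusion. Define the diagram $X_A$ on $L_A$ by
$$X_A(U)=\Sigma U.$$
Both $L_\emptyset$ and $L_V$ have one element, with $X_\emptyset=S^0$ and $X_V=\Sigma K$.

\begin{example}\label{ex:count}
If $K=\ind(G)$ then $L_A$ consists of the complexes $\ind(G[A\setminus N(W)])$ with $W\subset V\setminus A$. Therefore $|L_A|\leq 2^w$ in each of the following cases: $A$ has at most $w$ neighbours outside $A$; at most $w$ vertices of $A$ have such a neighbour; the vertices of $A$ have at most $w$ distinct neighbourhoods in $V\setminus A$.
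\end{example}

Suppose $A=A_1\sqcup A_2$ and $U\in L_A$. If $\mathcal{F}$ is a nonempty family of faces of $U$ contained in $A_2$, then
\begin{equation}\label{closed}
\{\sigma\subset A_1:\ \sigma\cup\rho\in U\text{ for every }\rho\in\mathcal{F}\}\in L_{A_1}.
\end{equation}
Indeed, if $\mathcal{T}$ defines $U$ then the faces $\rho\cup\tau$ with $\rho\in\mathcal{F}$ and $\tau\in\mathcal{T}$ define this complex.

In particular, when $A_2=\{v\}$ the lattice $L_{A_1}$ contains $U\setminus v$, and it contains $\lk_Uv$ if $v$ is a vertex of $U$. For any diagram $Z$ on $L_{A_1}$ we can thus define a diagram on $L_A$ by
$$\Psi(Z)(U)=Z(U\setminus v)\,/\,Z(\lk_Uv),$$
where $Z(\lk_Uv)$ is a point if $v$ is not a vertex of $U$.

For general $A_2$ and any diagram $W$ on $L_{A_1}\times L_{A_2}$ we set
$$\Phi(W)(U)=\hocolim_{D(U)}W,\qquad D(U)=\{(U_1,U_2):\ U_1\ast U_2\subset U\}.$$
Note that $D(U)$ is a down-set which grows with $U$.

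\begin{proposition}\label{gluing}
There are equivalences of diagrams
\begin{itemize}
\item[a)] $X_A\simeq\Psi(X_{A_1})$ if $A=A_1\sqcup\{v\}$,
\item[b)] $X_A\simeq\Phi(X_{A_1}\wedge X_{A_2})$ if $A=A_1\sqcup A_2$.
\end{itemize}
Moreover $U\simeq\hocolim_{D(U)}U_1\ast U_2$, naturally in $U$.
\end{proposition}
\begin{proof}
Part a) is the suspension of the link and deletion sequence, as in \eqref{cofib}.

Let $\sigma_1\cup\sigma_2$ be a face of $U$, with $\sigma_i\subset A_i$, and let $U_i$ be the least element of $L_{A_i}$ containing $\sigma_i$. By \eqref{closed} with $\mathcal{F}=\{\sigma_2\}$ we have $\rho\cup\sigma_2\in U$ for all $\rho\in U_1$. Exchanging the two sides and taking $\mathcal{F}=U_1$, we get $U_1\ast U_2\subset U$. So every face of $U$ occurs in the diagram of joins on $D(U)$, and the indices where it occurs have a least element. That diagram is therefore built from free cells, and its homotopy colimit is its union $U$. The same argument applies to the cells of $\Sigma U$ and proves b).
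\end{proof}

We also need to know that small lattices have small homological dimension.

\begin{lemma}\label{dimension}
Let $P$ be a lattice with at most $2^w$ elements. Every $P$-module has a free resolution of length at most $w+1$, and of length at most $w$ if its values are free over $\Lambda$.
\end{lemma}
\begin{proof}
Let $\mathbb{F}$ be a field. A lattice $L$ whose proper part $\overline{L}$ satisfies $\widetilde{H}_{k-2}(\overline{L};\mathbb{F})\neq 0$ has at least $2^k$ elements. This is due to Meshulam \cite{Mes}, and we recall an argument valid for every $\mathbb{F}$. The case $k=1$ is trivial. For $k\geq 2$ take a smallest such $L$. There are an atom $a$ and a coatom $c$ with $a\not\leq c$, since otherwise $x\leq x\vee a\geq a$ contracts $\overline{L}$. Deleting $a$ or $c$ leaves a lattice, so by minimality both links have homology in degree $k-3$. By induction the disjoint intervals $[a,\hat1]$ and $[\hat0,c]$ each have at least $2^{k-1}$ elements.

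For $x<y$ in $P$, the group $\mathrm{Ext}^k$ between the simple modules at $x$ and $y$ over the incidence algebra $\mathbb{F}P$ is $\widetilde{H}^{k-2}((x,y);\mathbb{F})$ \cite{Ci}. Hence $\mathbb{F}P$ has global dimension at most $w$.

If $M$ has free values, then so does its $w$-th syzygy. This syzygy is projective modulo every maximal ideal of $\Lambda$, hence projective. Projective $P$-modules over a principal ideal domain are free. Finally, the first syzygy of any $P$-module has free values.
\end{proof}

\section{Splitting at large primes}\label{sect:splitting}

\begin{definition}
A \emph{filtration of slack $s$} of a diagram $X$ is a sequence of diagrams
$$\cdots\to F_{n+1}\to F_n\to\cdots\to X$$
with $F_n\simeq\ast$ for $n\gg0$ and $F_n\simeq X$ for $n\ll0$, such that $F_n/F_{n+1}$ has homology only in degrees $n-s,\ldots,n$. We call $X$ \emph{tight} if it has a filtration of slack $0$.
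\end{definition}

The high degrees come first, which is the opposite of the order in a skeletal filtration. The long exact sequences give
\begin{equation}\label{filt}
F_n\text{ is $(n-s)$-connective},\qquad H_i(F_n)\xrightarrow{\cong}H_i(X)\quad\text{for }i\geq n.
\end{equation}
Conversely, a sequence satisfying \eqref{filt} with $s=0$ has slack $0$.

\begin{lemma}\label{point}
A tight diagram on a one-element poset is a wedge of spheres and Moore objects.
\end{lemma}
\begin{proof}
We have $\pi_n(F_n)=H_n(F_n)=H_n(X)$. A two-term free resolution of this $\Lambda$-module gives a map to $X$ from the Moore object $M(H_n(X),n)$ which is an isomorphism on $H_n$. The wedge of these maps is an equivalence.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{tighten}
Let $X$ be a diagram on a lattice with at most $2^w$ elements. If $X$ has a filtration of slack $s$ and $s+w+1\leq N$, then $X$ is tight.
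\end{proposition}
\begin{proof}
Let $(F_n)$ be the given filtration. By downward induction we construct $n$-connective diagrams $Y_n$ with maps $Y_n\to F_n$ which are isomorphisms on $H_i$ for $i\geq n$. Start with $Y_n=\ast$ for $n\gg0$. Given $Y_{n+1}$, we will obtain $Y_n$ by factoring the composite $Y_{n+1}\to F_{n+1}\to F_n$.

By \eqref{filt} this composite is an isomorphism on $H_i$ for $i\geq n+1$. Since $Y_{n+1}$ is $(n+1)$-connective, we get
$$H_n(F_n,Y_{n+1})=H_n(X),\qquad H_i(F_n,Y_{n+1})=0\quad\text{for }i>n.$$
If $H_n(X)=0$ take $Y_n=Y_{n+1}$; in (U) this covers all $n\leq N$. Otherwise Lemma \ref{dimension} gives short exact sequences
$$0\to M_{j+1}\to Q_j\to M_j\to 0\qquad(0\leq j\leq w+1)$$
with $Q_j$ free, $M_0=H_n(X)$ and $M_{w+2}=0$.

Put $Y^0=Y_{n+1}$. Suppose $j\leq w+1$ and we have an $n$-connective diagram $Y^j$ with a map to $F_n$ such that
\begin{equation}\label{stage}
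H_{n+j}(F_n,Y^j)=M_j,\qquad H_i(F_n,Y^j)=0\quad\text{for all other }i\geq n.
\end{equation}
Both diagrams are $(n-s)$-connective and $n+j\leq(n-s)+N$. By Lemma \ref{hurewicz} the image in $M_j$ of each generator of $Q_j$ is represented by a relative homotopy class. Attach the corresponding $(n+j)$-cells to $Y^j$, as in Section \ref{sect:notation}, and call the result $Y^{j+1}$.

The homology of $(Y^{j+1},Y^j)$ is $Q_j$ in degree $n+j$, and it maps to $M_j$ by the given surjection. The exact sequence of the triple yields \eqref{stage} for $j+1$. At the end $Y_n=Y^{w+2}$ is $n$-connective and $H_i(F_n,Y_n)=0$ for all $i\geq n$, as required.

The sequence $\cdots\to Y_{n+1}\to Y_n\to\cdots\to X$ satisfies \eqref{filt} with $s=0$.
\end{proof}

It remains to see that gluing creates only a bounded amount of slack.

\begin{lemma}\label{slack}
Let $Z$ and $Z'$ be tight diagrams.
\begin{itemize}
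\item[a)] $\Psi(Z)$ has a filtration of slack $1$.
\item[b)] If $R$ is the $\Lambda_p$-local sphere then $Z\wedge Z'$, on the product poset, has a filtration of slack $1$.
\item[c)] If $E$ is a diagram of finite pointed complexes of dimension at most $e$ then $Z\wedge E$ has a filtration of slack $e$.
\item[d)] If $W$ has a filtration of slack $s$ and $|L_{A_1}\times L_{A_2}|\leq2^e$, then $\Phi(W)$ has one of slack $s+e$. If every $D(U)$ has a greatest element, then $\Phi(W)$ has one of slack $s$.
\end{itemize}
\end{lemma}
\begin{proof}
We may shift the indices of a filtration. The operations $\Psi$, $\Phi$ and $-\wedge E$ commute with homotopy cofibres, so we apply them to the given filtration and examine each layer. If a layer has homology only in degree $n$, then its image under $\Psi$ has homology in degrees $n,n+1$, and its smash product with $E$ in degrees $n,\ldots,n+e$. This proves a) and c).

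For b) use the product filtration $\hocolim_{i+j\geq n}F_i\wedge F'_j$. Its $n$-th layer is
$$\bigvee_{i+j=n}(F_i/F_{i+1})\wedge(F'_j/F'_{j+1}),$$
which has homology in degrees $n,n+1$ by the K\"unneth theorem.

For d) let $P=L_{A_1}\times L_{A_2}$ and $D=D(U)$. Let $\Lambda_D$ be the $P^{\mathrm{op}}$-module equal to $\Lambda$ on $D$ and zero elsewhere. Since $D$ is a down-set, the $a$-th derived colimit over $D$ is $\mathrm{Tor}^P_a(\Lambda_D,-)$. It vanishes for $a>e$ by Lemma \ref{dimension}, and for $a>0$ if $D$ has a greatest element. The claim follows from the homology spectral sequence of a homotopy colimit.
\end{proof}

Say that $K$ has \emph{width at most $w$} if $V$ can be assembled from singletons by disjoint unions of two sets at a time, so that $|L_A|\leq2^w$ for every set $A$ which occurs. For independence complexes this is the Boolean-width of \cite{BTV}, rounded up.

\begin{theorem}\label{thm:general}
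A simplicial complex of width at most $w$ splits stably over $\Lambda_p$ whenever $2p\geq3w+5$.
\end{theorem}
\begin{proof}
Work in (S) with the $\Lambda_p$-local sphere, so that $N=2p-3\geq 3w+2$. We show by induction that every $X_A$ which occurs is tight. If $A$ is a singleton then $X_A\simeq\Psi(S^0)$ has a filtration of slack $1$. If $A=A_1\sqcup A_2$ then Proposition \ref{gluing}.b) and Lemma \ref{slack}.b),d) give a filtration of slack $2w+1$. In both cases Proposition \ref{tighten} applies. Now use Lemma \ref{point} for $X_V=\Sigma K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
a) Root a tree decomposition of width at most $t$. For a node $x$ let $A_x$ be the set of vertices all of whose bags lie in the subtree at $x$. The sets belonging to the children of $x$ are disjoint and have no edges between them. We form $A_x$ by uniting these sets one at a time, and then adding some vertices of the bag of $x$ one at a time. Every intermediate set $A$ has all its outside neighbours in that bag, so $|L_A|\leq2^{t+1}$.

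Adding a vertex creates slack $1$ by Lemma \ref{slack}.a). If there are no edges between $A_1$ and $A_2$, then each $U\in L_A$ is the join of its restrictions to $A_1$ and $A_2$. These restrictions form the greatest element of $D(U)$, so a union also creates slack $1$. As $1+(t+1)+1\leq2p-3$, Proposition \ref{tighten} applies after every step and we conclude as before.

b) Assemble $V$ along a clique-width expression with $w$ labels. In any subexpression, vertices with equal labels have the same neighbours outside it. By Example \ref{ex:count} the complex has width at most $w$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Applications and examples}\label{sect:applications}

Let $\varphi(S)$ be a formula of monadic second-order logic on graphs, with quantification over vertex sets and edge sets. Its free variable $S$ is a set of vertices or a set of edges. Put $K_\varphi(G)=\{S:\ G\models\varphi(S)\}$. Independence, matching, dominance and neighbourhood complexes are all of this form.

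\begin{theorem}\label{thm:mso}
For every $\varphi$ and $t$ there is a prime $p$ with the following property. If $G$ has treewidth at most $t$ and $K_\varphi(G)$ is a simplicial complex, then it splits stably over $\Lambda_p$.
\end{theorem}
\begin{proof}
Take a rooted binary tree decomposition in which each element of the ground set is assigned its own leaf, whose bag contains it. Assemble the ground set along this tree. For each resulting set $A$ we have $G=G_1\cup G_2$, where $G_1$ contains $A$, $G_2$ contains its complement, and the two subgraphs share at most $t+1$ vertices and no edges.

Let $\sigma\subset A$ and let $\tau$ be disjoint from $A$. By the Feferman--Vaught theorem \cite{Mak}, the truth of $\varphi(\sigma\cup\tau)$ depends only on the types of $(G_1,\sigma)$ and $(G_2,\tau)$ of a fixed quantifier rank, with the shared vertices labelled. The number $w$ of such types depends only on $\varphi$ and $t$. Each member of $L_A$ is a union of type classes, so $|L_A|\leq2^w$ and Theorem \ref{thm:general} applies.
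\end{proof}

\begin{corollary}\label{cor:minor}
For a minor-closed class $\mathcal{G}$ of graphs the following are equivalent:
\begin{itemize}
\item[a)] $\mathcal{G}$ has bounded treewidth,
\item[b)] there is a prime $p$ such that $\ind(G)$ splits stably over $\Lambda_p$ for all $G\in\mathcal{G}$,
\item[c)] some finite complex is not equivalent, up to suspensions, to any $\ind(G)$ with $G\in\mathcal{G}$.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} shows that a) implies b). The Steenrod operation $P^1$ (or $Sq^2$ if $p=2$) vanishes on wedges of spheres and Moore spaces but not on $\mathbb{CP}^p$, so b) implies c). A minor-closed class of unbounded treewidth contains all planar graphs \cite{RS}, and then c) fails by Skwarski's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morava}.]
Let $R=k(n)$ be connective Morava $K$-theory, which is an $A_\infty$ ring spectrum \cite{Ang}. Here $\Lambda=\mathbb{F}_p$ and $N=2p^n-2\geq w+2$. Add the vertices one at a time in an order satisfying \eqref{sep}. Every lattice has at most $2^w$ elements and every step creates slack $1$, so all the diagrams are tight.

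By Lemma \ref{point} the module $k(n)\wedge\Sigma\,\ind(G)$ is free on a basis of the reduced mod $p$ homology. After inverting $v_n$ we see that the $E^2$ page and the abutment have the same finite rank over $K(n)_*$. Hence all differentials vanish.
\end{proof}

For the unstable theorem we find the required suspension coordinates inside the graph.

\begin{proof}[Proof of Theorem \ref{thm:unstable}.]
Set
$$u=w+(w+1)(\Delta+1),\qquad N=3u+\Delta+1,\qquad k=N+2.$$
Then $N\leq17w\Delta\leq2p-3$ and $k(\Delta^2+1)\leq 40w\Delta^3$. We can therefore choose greedily $k$ vertices $v_1,\ldots,v_k$ with disjoint closed neighbourhoods. Partition $V$ into \emph{blocks}, namely the sets $N[v_i]$ and the remaining singletons. Fix an ordering as in \eqref{sep}. Let $B_1=N[v_1]$, list the other blocks $B_2,\ldots,B_r$ in the order of their first vertices, and put $A_j=B_1\cup\cdots\cup B_j$.

For $j<r$ the set $A_j$ contains the initial segment $I$ preceding the first vertex of $B_{j+1}$. The rest of $A_j$ lies in $B_1$ and in blocks which meet both $I$ and its complement. Blocks are connected, so by \eqref{sep} there are at most $w$ of the latter. Thus at most $u$ vertices of $A_j$ have a neighbour outside $A_j$, and $|L_{A_j}|\leq2^u$. Clearly also $|L_{B_j}|\leq2^u$.

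If $B_j=N[v_i]$ then every $U\in L_{B_j}$ contains $v_i$. Let $E_j(U)$ be $U$ with base point $v_i$, so that $X_{B_j}\simeq\Sigma E_j$. For the remaining blocks let $E_j=X_{B_j}$. All values of $E_j$ have dimension at most $\Delta$.

For $U\in L_{A_j}$ let $J_j(U)$ be $U$ with base point $v_1$. Collapsing the cone $v_1\ast U_2$ is a natural equivalence $U_1\ast U_2\to U_1\wedge\Sigma U_2$. So the last statement of Proposition \ref{gluing} gives
$$J_1=E_1,\qquad J_j\simeq\Phi(J_{j-1}\wedge X_{B_j}).$$
Now define
$$Z_1=\Sigma^{k-1}E_1,\qquad Z_j=\Phi(Z_{j-1}\wedge E_j).$$
Suspension commutes with $\Phi$ and with smash products, hence $Z_r\simeq J_r=\ind(G)$. All values of all $Z_j$ are $N$-connected, so after localization we are in setting (U).

The one-step filtration of $Z_1$ has slack $\Delta$. If $Z_{j-1}$ is tight then $Z_j$ has a filtration of slack $\Delta+2u$ by Lemma \ref{slack}.c),d). Since $(\Delta+2u)+u+1=N$, Proposition \ref{tighten} shows that every $Z_j$ is tight. Lemma \ref{point} ends the proof.
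\end{proof}

\begin{example}
The square grid with $m$ rows has pathwidth at most $m$. Its independence complex splits stably over $\Lambda_p$ for $p\geq m/2+3$, whatever the number of columns. With at least $2560$ columns the complex itself splits for $p\geq40m$.

A circulant graph whose steps form any subset of $\{1,\ldots,r\}$ has pathwidth and degree at most $2r$. Its independence complex splits stably for $p\geq r+3$. If the graph is large enough, the complex itself splits for $p\geq40r^2$. The full set of steps gives the powers of cycles studied in \cite{Ad}.
\end{example}

\section{King graphs}\label{sect:king}

The proof of Theorem \ref{thm:king} has three steps. We encode $X$ in a graph of pathwidth $O(d)$, make this graph planar, and cut the result out of a king graph.

We first need a form of Barmak's star cluster theorem \cite{Bar}. Allow a graph to carry additional \emph{hyperedges}, which independent sets may not contain. A set \emph{dominates} $L$ if it contains a neighbour of every vertex of $L$.

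\begin{lemma}\label{cluster}
Let $L$ be a nonempty independent set of $H$ which meets no hyperedge. Let $K_1\subset\ind(H\setminus L)$ consist of the faces which do not dominate $L$. Then
\begin{itemize}
\item[a)] $\ind(H)\simeq\ind(H\setminus L)/K_1$,
\item[b)] if $L=N(z)$ for a vertex $z$ which lies in no hyperedge, then $\ind(H)\simeq\Sigma K_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Every intersection of stars of vertices of $L$ is a cone, so the union of these stars is contractible. Together with $\ind(H\setminus L)$ this union covers $\ind(H)$, and the two meet in $K_1$. This proves a). In b) the complex $\ind(H\setminus L)$ is a cone with apex $z$.
\end{proof}

Let $\phi$ be a Boolean formula in conjunctive normal form with $\nu$ variables, where no clause contains a variable twice. Its \emph{solution complex} $\sol(\phi)\subset[0,1]^\nu$ is the union of the faces of the cube all of whose vertices satisfy $\phi$. Equivalently, it is the set of points at which every clause has a literal of value exactly $1$. Such complexes are known to be universal when the width is unrestricted \cite{SW}.

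Define a graph $G_\phi$ as follows. For each variable $x$ take a path $x-c_x-\bar{x}$. For each clause take a star with one leaf for each of its literals $\lambda$, and join that leaf to the vertex $\bar\lambda$.

\begin{lemma}\label{formula}
The complex $\ind(G_\phi)$ is homotopy equivalent to an iterated suspension of $\sol(\phi)_+$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{cluster}.b) to the centre of each star in turn. At the cost of one suspension, the star is replaced by the hyperedge consisting of the negations of its literals. Then apply Lemma \ref{cluster}.a) to the set of all $c_x$. We obtain $K_0/K_1$, where $K_0$ consists of the sets of literals containing no hyperedge, and $K_1$ of those which also miss some variable entirely.

A point of $K_0\setminus K_1$ has barycentric coordinates with $s_x=t_x+t_{\bar{x}}>0$ for all $x$. The coordinates $s_x$ and $t_x/s_x$ identify $K_0\setminus K_1$ with the product of an open $(\nu-1)$-simplex and $\sol(\phi)$. Its one-point compactification is $\Sigma^{\nu-1}(\sol(\phi)_+)$.
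\end{proof}

To describe a point of a large region of $\mathbb{R}^D$ at small width, we store only its coordinates modulo $6$. Each constraint then recovers the full coordinates with its own counters. The use of narrow formulas with complicated solution spaces is in the spirit of \cite{Wr}.

\begin{proposition}\label{narrow}
For every finite complex $X$ of dimension $d\geq1$ there is a formula $\phi$ such that $G_\phi$ has pathwidth $O(d)$ and an iterated suspension of $X$ is a homotopy retract of $\ind(G_\phi)$.
\end{proposition}
\begin{proof}
Let $D=2d+1$ and use the maximum norm on $\mathbb{R}^D$. Embed $X$ piecewise linearly and rescale, so that its closed $2$-neighbourhood retracts onto $X$ and lies in a cube $Q=[0,M]^D$ with $M$ an integer. Let $F$ be the set of lattice points of $Q$ at distance at least $1$ from $X$, and put
$$Y=Q\setminus\bigcup_{\alpha\in F}\big(\alpha+(-1,1)^D\big).$$
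Then $X\subset Y$. By rounding to a nearest lattice point, every point of $Y$ is within $3/2$ of $X$. So $X$ is a retract of $Y$, and $Y$ misses $\partial Q$.

The formula has four kinds of constraints.
\begin{itemize}
\item \emph{Clocks.} For each $1\leq i\leq D$ take three variables and require that they are not all equal. The solution complex is a hexagon, with coordinate $\theta_i\in\mathbb{R}/6\zet$.
\item \emph{Counters.} For each $\alpha\in F$ and each $i$ take new variables $x_{-M+1},\ldots,x_M$ with the clauses $x_j\vee\bar{x}_{j+1}$. The solution complex is a path, with coordinate $a_{\alpha,i}\in[-M,M]$. Its vertex $a$ is the assignment in which $x_j=1$ exactly for $j\leq a$. This vertex is singled out by at most two consecutive variables.
\item \emph{Links.} For each $\alpha$ and $i$ forbid, by one clause each, the pairs of integer values $(\theta_i,a_{\alpha,i})$ with
$$\theta_i-\alpha_i\not\equiv2a_{\alpha,i}-1,\ 2a_{\alpha,i},\ 2a_{\alpha,i}+1\pmod6.$$
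\item \emph{Holes.} For each $\alpha\in F$ forbid, by one clause, that $a_{\alpha,1}=\cdots=a_{\alpha,D}=0$.
\end{itemize}

The clock variables account for $9D$ vertices of $G_\phi$. After deleting them there are no edges between the parts belonging to different $\alpha$. After also deleting the centre of its hole clause, each part falls into $D$ pieces, one for each counter. In such a piece every remaining clause involves at most two consecutive variables, and every variable occurs in a bounded number of clauses. The pieces thus have bounded pathwidth, and $G_\phi$ has pathwidth at most $9D+O(1)$.

We now describe $\sol(\phi)$. For a real number $u$ let $I(u)$ be the interval $[(u-1)/2,(u+1)/2]$ if $u$ is an odd integer, and otherwise the single integer nearest to $u/2$. One clock, one counter and their links have as solution complex the staircase
$$\{(\alpha_i+u \bmod 6,\ a):\ u\in\mathbb{R},\ a\in I(u)\cap[-M,M]\}.$$
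On it $\alpha_i+u$ is a continuous real lift of $\theta_i$. The lifts of $\theta_i$ given by different $\alpha$ differ by multiples of $6$. Hence the locus where they agree, for each $i$, is open and closed in $\sol(\phi)$. On this locus the common lifts define a piecewise linear map $f$ to $\mathbb{R}^D$.

For $y\in Q$ we have
$$f^{-1}(y)\cong\prod_{\alpha\in F}\Big(\Big(\prod_{i=1}^DI(y_i-\alpha_i)\Big)\setminus(-1,1)^D\Big).$$
The inner product is a cube of the integer lattice. If $0$ is not one of its vertices, nothing is removed. If $0$ is a vertex and the cube has positive dimension, what remains is the contractible union of the facets not containing $0$. Finally, the cube equals $\{0\}$ exactly when $y\in\alpha+(-1,1)^D$. So the fibre is contractible for $y\in Y$ and empty for $y\in Q\setminus Y$.

As $Y$ misses $\partial Q$, the set $f^{-1}(Q)$ is a union of components of $\sol(\phi)$. It is homotopy equivalent to $Y$, because a piecewise linear surjection of compact polyhedra with contractible fibres is a homotopy equivalence \cite{Sm}. Thus $X_+$ is a homotopy retract of $\sol(\phi)_+$. Since $\Sigma X$ is a homotopy retract of $\Sigma(X_+)$, Lemma \ref{formula} completes the proof.
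\end{proof}

The second step uses local moves of the kind found in the work of Csorba, Skwarski and Barmak \cite{Bar,Cs}. We have to keep track of the width.

\begin{lemma}\label{planar}
If $G$ has pathwidth $w\geq 1$, there is a graph $G'$ of maximum degree at most $3$ such that $\ind(G')$ is homotopy equivalent to an iterated suspension of $\ind(G)$, and a subdivision of $G'$ is a subgraph of a square grid with $O(w)$ rows.
\end{lemma}
\begin{proof}
By Lemma \ref{cluster}.b), applied to the new vertex $z$, each of the following moves suspends the independence complex.
\begin{itemize}
\item[(M1)] Replace an edge $(x,y)$ by a path $x-a-z-b-y$. A set dominates $N(z)$ exactly when it contains $x$ and $y$.
\item[(M2)] Attach a new path $x-b-z-x'$ at $x$ and move some edges from $x$ to $x'$. A set dominates $N(z)$ exactly when it contains $x$ and the other end of a moved edge.
\item[(M3)] Remove two disjoint edges $(a,c)$ and $(b,d)$. Insert a $3\times3$ grid with centre $z$ whose corners, in cyclic order, are $a,b,c,d$. A set dominates $N(z)$ exactly when it contains $\{a,c\}$ or $\{b,d\}$.
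\end{itemize}
In each case the sets considered are those disjoint from $N[z]$.

The graph $G$ is a subgraph of an interval graph with clique number $w+1$. So we can draw its vertices as disjoint segments on $w+1$ horizontal lines, and its edges as vertical segments in distinct columns. Use (M2) to split each vertex along its segment into one copy for each incident edge. Use (M1) to surround every crossing with four vertices of degree $2$ of its own. Remove the crossing by (M3), and split the centre of the inserted grid by (M2). The result is planar with degrees at most $3$. Each unit square of the drawing has undergone a bounded modification, so a fixed refinement of the grid suffices.
\end{proof}

The last tool is a relative version of the cross-cycles of \cite{Jo,Ad2}. Let $\Gamma$ be any graph obtained from $P_m\boxtimes P_n$ by adding edges between boundary vertices. The circulant graph of Theorem \ref{thm:king} has this form, via $(x,y)\mapsto x+my$ for $0\leq x<m$, $0\leq y<n$.

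\begin{lemma}\label{rectangles}
Let $W$ be a union of disjoint rectangles in $\Gamma$, each with at least $26$ vertices along each side. Then an iterated suspension of $\ind(\Gamma\setminus W)$ is a retract of $\ind(\Gamma)$.
\end{lemma}
\begin{proof}
Every integer from $20$ on is a sum of fives and sixes. We can therefore cover each rectangle by an array of translates of $\{0,\ldots,5\}^2$ contained in it, with consecutive offsets $5$ or $6$. In each translate select four edges $(s,s')$:
$$((1,1),(2,1)),\quad((4,1),(4,2)),\quad((4,4),(3,4)),\quad((1,4),(1,3)).$$
The selected edges form an induced matching with no edges to $\Gamma\setminus W$. Every vertex of $W$ is equal or adjacent to some first endpoint $s$.

Let $H$ be the union of $\Gamma\setminus W$ and this matching, so that $\ind(H)$ is an iterated suspension of $\ind(\Gamma\setminus W)$. For each vertex outside $H$ choose an adjacent $s$ and send the vertex to $s'$. The only neighbour of $s'$ in $H$ is $s$, and nothing else is sent to $s$. Hence independent sets go to independent sets, and we have a retraction $\ind(\Gamma)\to\ind(H)$.
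\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:king}.]
Take the graph $G'$ given by Proposition \ref{narrow} and Lemma \ref{planar}. It has no isolated vertices. Cut $\Gamma$ into $100\times100$ tiles, enlarging the outer ones to absorb the remainder. The outer tiles will be empty. Each inner tile is either empty or carries one of the patterns
\begin{align*}
\text{end:}\quad&\ell=\{(x,0):x\leq0\},\\
\text{wire:}\quad&\ell\cup\{(x,\varepsilon):x\geq1\},\qquad\varepsilon\in\{-1,0,1\},\\
\text{turn:}\quad&\ell\cup\{(1,y):y\leq-1\},\\
\text{fork:}\quad&\ell\cup\{(x,1):x\geq1\}\cup\{(1,y):y\leq0\}.
\end{align*}
A pattern may be rotated or reflected, and its origin may be placed anywhere within distance $10$ of the centre of the tile. Cutting along $x=1/2$ divides the complement of each pattern into rectangles to which Lemma \ref{rectangles} applies.

The first three patterns induce paths in the king graph. Within the fork we have $N[(1,1)]\subset N[(1,0)]$, so sending $(1,0)$ to $(1,1)$ is a retraction of independence complexes (compare \cite[Thm.~3.3]{Ad}). What remains of the fork is an induced subdivided claw with centre $(0,0)$.

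Magnify the grid drawing of $G'$ by a constant factor and reroute it locally, so that every edge makes a turn and any two vertices or turns are separated by a long straight run. Copy the drawing onto the tiles, using one tile for each grid point. Wires with $\varepsilon=\pm1$ correct the small sideways mismatches between patterns. This is possible when $m\geq Cd$ and $n$ is large.

Moving a turn one step along one of its arms changes the length of its edge by one. The resulting displacement of the other arm is absorbed by one more wire with $\varepsilon=\pm1$, which does not change the length. So we can arrange that every edge of $G'$ is represented by a path of length $1$ modulo $3$.

Let $G''$ be this subdivision of $G'$. By Lemma \ref{rectangles} and the retractions at the forks, an iterated suspension of $\ind(G'')$ is a retract of $\ind(\Gamma)$. By (M1) the complex $\ind(G'')$ is homotopy equivalent to an iterated suspension of $\ind(G')$, and the theorem follows.
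\end{proof}

\begin{corollary}\label{sharp}
\leavevmode
\begin{itemize}
\item[a)] For every prime $p$ there is a graph of pathwidth $O(p)$ and maximum degree $8$ whose independence complex does not split stably over $\Lambda_p$.
\item[b)] For all $p$ and $n\geq 1$ the conclusion of Theorem \ref{thm:morava} fails for some graph of pathwidth $O(p^n)$.
\item[c)] For each fixed $m\geq2C$, torsion of every order occurs in the homology of the complexes $\ind(P_m\boxtimes P_n)$ as $n$ varies. The same holds for the circulant graphs with steps $1,m-1,m,m+1$.
\end{itemize}
\end{corollary}
\begin{proof}
The graph $P_m\boxtimes P_n$ has pathwidth at most $m+1$. For a) take $X=\mathbb{CP}^p$. For b) take the $2p^n$-skeleton of the infinite lens space $B\zet/p$. On it the Milnor operation $Q_n$, which gives the first differential, is nonzero. For c) take the two-dimensional Moore spaces.
\end{proof}

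A system of recurrences which builds a family from finitely many finite complexes by wedges and suspensions produces torsion of bounded order. So part c) shows that recursive descriptions like the one in \cite{Ad} do not exist for circulant graphs with an arbitrary fixed set of steps.

\begin{remark}
Our results do not decide whether the independence complexes of rectangular square grids are wedges of spheres. For long grids with $m$ rows they leave two possible obstructions: torsion in homology, and the primes below $40m$. We also do not know the best constant in Theorem \ref{thm:main}, or whether Theorem \ref{thm:morava} has an analogue for treewidth at every prime.
\end{remark}

\end{document}
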